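\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Local Complexity of Greedy Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A greedy algorithm visits the vertices of a graph in an arbitrary order. It either rejects a vertex or accepts it with a label, based on the labels of the neighbors accepted so far. We ask how many probes a local computation algorithm needs in order to give query access to the output of some run.

The answer is governed by the \emph{capacity} $k$, the number of accepted neighbors that forces a rejection. On graphs with $n$ vertices and maximum degree $d$, every greedy algorithm can be simulated with $2^{O(k)}\poly(d)\log n$ probes. For every large $k$, some greedy algorithm with $\poly(k)$-bit labels requires $2^{\Omega(k)}$ probes on graphs of degree less than $k$. The upper bound contains both Ghaffari's theorem on maximal independent sets ($k=1$) and the known simulation of arbitrary online algorithms ($k=d+1$). The lower bound shows that the $2^{O(d)}$ dependence of that simulation is optimal. It holds even for algorithms with memory: we prove that memory well below $n$ does not help for any problem that can be solved one component at a time.
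\end{abstract}

\section{Introduction}

A local computation algorithm (LCA), as defined by Rubinfeld, Tamir, Vardi and Xie~\cite{RTVX11}, answers queries about a large solution while reading only a small part of the input. All of its answers must agree with one legal solution. Rubinfeld et al.\ gave such algorithms for maximal independent set (MIS) and several other problems, and ended by asking for the scope of the model.

The largest general class of problems known to have LCAs is the class solved by \emph{greedy} algorithms. Such an algorithm may visit the vertices in any order, and decides each vertex from the decisions made earlier at its neighbors. An LCA can simulate it by fixing a random order and following the dependencies of the queried vertex. On graphs of maximum degree $d$, this costs $2^{O(d)}$ probes, up to a polylogarithmic factor~\cite{NO08,MRVX12,RV16}. For MIS, Ghaffari~\cite{Gha22} replaced $2^{O(d)}$ by $\poly(d)$, and expressed the hope that his ideas would lead to a general recipe. It is natural to ask whether the exponential can always be removed, and if not, what makes MIS different.

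In this paper we answer both questions. Say that a greedy algorithm has \emph{capacity} $k$ if it rejects every vertex that already has $k$ accepted neighbors. Rejected vertices influence nobody. MIS has capacity $1$, and every greedy algorithm has capacity $d+1$. We prove three results.

\begin{itemize}
\item Every greedy algorithm of capacity $k$ has an LCA with $2^{O(k)}\poly(d)\log n$ probes (Theorem~\ref{thm:upper}).
\item Some greedy algorithm of capacity $k$, with $\poly(k)$-bit inputs and labels, requires $2^{\Omega(k)}$ probes on graphs of degree less than $k$ (Theorem~\ref{thm:lower}).
\item For problems that can be solved one component at a time, memory between queries can be removed whenever the product of memory and probes is at most $n^{1-\eps}$ (Theorem~\ref{thm:memory}).
\end{itemize}

Thus, on graphs of polylogarithmic degree, all greedy algorithms of capacity $k$ can be simulated with polylogarithmic probes and memory if and only if $k=O(\log\log n)$. At degree $\Theta(\log n)$ some greedy algorithms need $n^{\Omega(1)}$ probes.

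The upper bound has two phases, as in~\cite{RTVX11}. The first simulates $O(k+\log d)$ rounds of a parallel process, in which a vertex acts only when it can reconstruct the history of its neighborhood cheaply. The second finishes the small components that remain, following Beck~\cite{Bec91}.

For the lower bound, the label of a vertex is a hash of the labels of its earlier neighbors. On a suitable graph, every order gives many vertices exponentially many descendants. This does not yet prove a lower bound. The LCA may choose the order as a function of the input, and since labels are short, it can use this freedom to create hash collisions that stop a change from spreading. Most of the proof shows that it cannot create enough of them.

The results have limits. The constants in our two exponents do not match, and the hard algorithm uses a hash function obtained by the probabilistic method. The removal of memory preserves the number of probes but not the running time.

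\subsection{Related work}

Nguyen and Onak~\cite{NO08} introduced the simulation of greedy algorithms along a random order. Alon et al.~\cite{ARVX12}, Mansour et al.~\cite{MRVX12}, and Reingold and Vardi~\cite{RV16} developed it into a general conversion of online algorithms to LCAs. Even, Medina and Ron~\cite{EMR18} gave a deterministic version. All these bounds are at least exponential in $d$. We know of no earlier proof that this is necessary.

For MIS, Yoshida, Yamamoto and Ito~\cite{YYI09} obtained $\poly(d)$ probes for a random query. The worst-case bound was improved in~\cite{LRY17,Gha16,GU19}, and finally to $\poly(d)\log n$ in~\cite{Gha22}. Our upper bound takes two ideas from this work. Marking probabilities that double and halve, and their analysis through golden rounds, are from~\cite{Gha16}. Nested sets of candidate neighbors, with a budget exponential in the age of the information being read, are from~\cite{Gha22}. We replace the sleeping schedule of~\cite{Gha22} by one test that never looks at future randomness. This permits a short potential argument that works for every capacity. Ghaffari et al.~\cite{GHMN26} point out that shattering arguments need care, and we bound the joint survival probability directly.

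G\"o\"os et al.~\cite{GHL16} showed that logarithmic memory helps greatly for a variant of leader election. That problem cannot be solved one component at a time. Our removal of memory uses presampling~\cite{Unr07}, in the form developed in~\cite{GLM16,CDGS18}. Random tables were recently used to force dependence between neighbors by Khoury and Schild~\cite{KS26}, in a lower bound on distributed rounds for MIS. Their argument is by round elimination and is different from ours.

\subsection{Organization}

Section~\ref{sec:model} defines the model, and Section~\ref{sec:prelim} collects notation and two standard facts. Section~\ref{sec:upper} gives the algorithm. Section~\ref{sec:memory} removes memory, and Section~\ref{sec:lower} proves the lower bound.

\section{Greedy Algorithms and Local Computation: the model}\label{sec:model}

An \emph{instance} is a graph on the vertex set $[n]$ together with an input at each vertex. A \emph{probe} names any vertex and returns its input, its degree, or one entry of its adjacency list. A problem specifies which labelings of the vertices are legal for each instance.

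\begin{definition}
A \emph{$(t,s,\delta)$-LCA} has a read-only random tape and keeps $s$ bits of memory between queries. Given a vertex, it makes at most $t$ probes and returns a label. For every instance and every sequence of queries, with probability at least $1-\delta$ all its answers agree with one legal labeling. It is \emph{memoryless} if $s=0$.
\end{definition}

This is the definition of~\cite{RTVX11}, except that we count probes instead of time, and count only the memory that persists between queries. Both changes make lower bounds stronger. A memoryless LCA is query oblivious and parallelizable.

\begin{definition}[Greedy rule]
A \emph{greedy rule} takes the input of a vertex and a sequence of labels, and either rejects, or accepts and returns a label. In a \emph{run}, the vertices arrive in some order. When $v$ arrives, the rule is applied to its input and to the labels of its previously accepted neighbors, listed in order of arrival. A rejected vertex is labeled $\perp$. A labeling is \emph{legal} if some run produces it.
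\end{definition}

\begin{definition}[Capacity]
A rule has \emph{capacity} $k$ if, in every run on the instances under consideration, each accepted vertex has fewer than $k$ previously accepted neighbors.
\end{definition}

A rule that never rejects is an arbitrary online algorithm whose decisions depend on earlier neighbors. It has capacity $d+1$ on graphs of maximum degree $d$.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to the base $2$. We write $N(v)$ for the set of neighbors of $v$, and $N^+(v)=N(v)\cup\{v\}$. The following facts are standard; see~\cite{Bec91} and~\cite{ABI86}.

\begin{fact}\label{fact:trees}
A graph with $n$ vertices and maximum degree at most $\Delta$ has at most $n(4\Delta)^m$ connected sets of $m$ vertices.
\end{fact}

\begin{fact}\label{fact:kwise}
One can generate $m$ uniform $K$-wise independent strings of $b$ bits from $O(K(b+\log m))$ random bits. Each string is computable in time $K\cdot\poly(b,\log m)$.
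\end{fact}

\section{Simulating Greedy Algorithms}\label{sec:upper}

\subsection{Overview of the algorithm}

In each round of Phase~1, every vertex marks itself with some probability. A marked vertex with no marked neighbor may safely be the next to arrive, provided that it knows which of its neighbors were accepted before. Asking all $d$ neighbors in every round would cost a factor of $d$ per round.

We avoid this cost as follows. Marking probabilities change by at most a factor of $2$ per round, so old and cheap information already shows that most neighbors are unmarked. A vertex narrows down its candidates using more and more recent information. If too many candidates remain at any step, it skips the round. Its budget for inspecting any fixed past round grows with time, so one unlucky round delays it only briefly.

Our main result in this section is the following.

\begin{theorem}\label{thm:upper}
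Every greedy rule of capacity $k$ has a memoryless LCA with $2^{O(k)}\poly(d)\log n$ probes and error $1/n$ on graphs of maximum degree $d$. The length of its random tape, and the number of steps per query, are at most $2^{O(k)}\poly(d,\log n)$. Here one evaluation of the rule, or one copy of a label, counts as a step.
\end{theorem}

\subsection{Phase 1: a parallel process}

We may assume that $d\ge2$ is a power of two. Let $p^*=2^{-10}$. Phase~1 has $r=C(k+\log d)$ rounds, where $C$ is a large absolute constant. In round $i$, vertex $v$ has a marking probability $p_i(v)$, starting from $p_1(v)=p^*/d$. It also has an independent random number $\rho_i(v)$, uniform among the multiples of $2^{-r}p^*/d$ in $(0,1]$. It is \emph{marked} in round $i$ if $\rho_i(v)\le p_i(v)$. These definitions apply to finished vertices as well.

For $1\le a\le j$, let
\[
C_{j,a}(v)=\{u\in N(v):\ \rho_j(u)\le 2^{j-a}p_a(u)\}.
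\]
These are the neighbors that, as seen from round $a$, might be marked in round $j$. We will always have $p_i(u)/2\le p_{i+1}(u)\le 2p_i(u)$. Hence $C_{j,1}(v)\supseteq\dots\supseteq C_{j,j}(v)$, and the last set consists of the neighbors marked in round $j$. We say that $v$ is \emph{clear} in round $i$ if
\begin{equation}\label{eq:clear}
|C_{j,a}(v)|<8^{\,i-a}\qquad\text{for all }1\le a\le j\le i.
\end{equation}
In particular, a clear vertex has no marked neighbor. The process is shown in Figure~\ref{fig:phase1}.

\begin{figure}[ht]
\begin{center}
\fbox{\begin{minipage}{5.6in}\small
\textsc{Greedy Simulation: Phase 1, round $i$ at vertex $v$}
\begin{enumerate}
\item If $v$ is unfinished and clear, apply the rule to the neighbors of $v$ accepted before round $i$, ordered by round and then by name.
\begin{enumerate}
\item If the rule rejects, then $v$ finishes and is rejected.
\item Otherwise, if $v$ is marked, then $v$ finishes and is accepted with the rule's label.
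\item Otherwise, set $p_{i+1}(v)=\min\{2p_i(v),p^*\}$.
\end{enumerate}
\item In every case other than 1(c), set $p_{i+1}(v)=p_i(v)/2$.
\end{enumerate}
\end{minipage}}
\end{center}
\caption{One round of Phase 1.}\label{fig:phase1}
\end{figure}

\begin{claim}\label{clm:cost}
There is a recursive procedure $\mathbf{Sim}(v,i)$ that returns the history of $v$ through round $i$, including $p_{i+1}(v)$. It makes at most $64^i$ calls in total. Each call reads one input, one adjacency list, and at most $(d+1)r$ random numbers.
\end{claim}

\begin{proof}
The case $i=0$ is trivial. For $i\ge1$, first call $\mathbf{Sim}(v,i-1)$. For each $j\le i$, compute $C_{j,1}(v)$ from the tape, and then go through $a=1,\dots,j$. If $C_{j,a}(v)$ violates~\eqref{eq:clear}, then $v$ is not clear and we stop. Otherwise, if $a<i$, call $\mathbf{Sim}(u,a)$ for every $u\in C_{j,a}(v)$. For $a<j$ this determines $C_{j,a+1}(v)$. For $a=j$ it finds all neighbors accepted in round $j$, with their labels. This is all that round $i$ requires.

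The number of these calls with parameter $a$ is at most $(i-a+1)8^{i-a}\le16^{i-a}$. By induction, the total is at most $1+64^{i-1}+\sum_{a<i}16^{i-a}64^a\le64^i$.
\end{proof}

We now measure progress. Define
\[
\lambda_i(v)=\sum_{u\in N(v)}p_i(u),\qquad
\beta_i(v)=\sum_{1\le a\le j<i}8^{a-i}|C_{j,a}(v)|,\qquad
\ell_i(v)=\lambda_i(v)+\beta_i(v).
\]
These quantities are determined by the rounds before $i$. We write $\E_i$ and $\Pr_i$ for conditioning on those rounds, and omit $v$ when it is understood.

\begin{claim}\label{clm:backlog}
We have $\E_i\beta_{i+1}\le\beta_i/8+\lambda_i/4$ and $\Pr_i[v\text{ is not clear}]\le2\ell_i$.
\end{claim}

\begin{proof}
Let $Z=\sum_{a\le i}8^{a-i}|C_{i,a}(v)|$. Since $\lambda_a\le2^{i-a}\lambda_i$,
\[
\E_iZ\le\sum_{a\le i}8^{a-i}\,2^{i-a}\lambda_a\le2\lambda_i.
\]
The first statement follows from $\beta_{i+1}=(\beta_i+Z)/8$. The second follows from Markov's inequality, because $v$ is clear whenever $\beta_i+Z<1$.
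\end{proof}

Let $\sigma_i(v)=-1$ if in round $i$ the vertex $v$ finishes or its marking probability doubles, and let $\sigma_i(v)=1$ otherwise. Let $I_i(v)$ indicate that some vertex of $N^+(v)$ is accepted in round $i$. If $v$ is unfinished at the start of round $i$, put
\[
\xi_i(v)=50\log\frac{1+\ell_{i+1}(v)}{1+\ell_i(v)}+\sigma_i(v)-2^{21}I_i(v).
\]
Otherwise put $\xi_i(v)=-1$.

\begin{claim}\label{clm:drift}
There is an absolute constant $\theta>0$ such that $\E_i e^{\theta\xi_i(v)}\le e^{-\theta/8}$ always holds.
\end{claim}

\begin{proof}
We may assume that $v$ is unfinished. We first show that $\E_i\xi_i\le-1/4$.

For any vertex $u$, let $c(u)=\Pr_i[u\text{ is clear}]$ if $u$ is unfinished and the rule would accept it now, and let $c(u)=0$ otherwise. Given the past, whether $u$ is clear does not depend on $\rho_i(u)$. Therefore
\[
\Pr\nolimits_i[u\text{ is accepted}]=c(u)p_i(u),\qquad
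\E_ip_{i+1}(u)\le\left(\tfrac12+\tfrac32c(u)\right)p_i(u).
\]
Call $u$ \emph{live} if $c(u)\ge1/30$. Call the round \emph{golden} if the marking probabilities of the live vertices in $N^+(v)$ sum to at least $p^*$.

Let $R=(1+\ell_{i+1})/(1+\ell_i)$. By Claim~\ref{clm:backlog}, we always have $\E_iR\le9/4$. In a round that is not golden, $\E_i\lambda_{i+1}\le0.55\lambda_i+1.5p^*$, and so
\begin{equation}\label{eq:load}
\E_i\ell_{i+1}\le0.8\,\ell_i+1.5p^*.
\end{equation}
There are three cases. In each we use $\E_i\log R\le\log\E_iR$.

\emph{The round is golden.} Choose live vertices of $N^+(v)$ whose marking probabilities have sum $W\in[p^*,2p^*]$. Two vertices $u,u'$ are both accepted with probability at most $p_i(u)p_i(u')$. By inclusion-exclusion,
$\E_iI_i\ge W/30-W^2/2\ge2^{-15}$.
Hence $\E_i\xi_i\le50\log(9/4)+1-64<-1/4$.

\emph{The round is not golden and $\ell_i\ge1/8$.} Then~\eqref{eq:load} gives $\E_iR\le0.98$, so $\E_i\xi_i\le50\log0.98+1<-1/4$.

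\emph{The round is not golden and $\ell_i<1/8$.} Then $v$ is clear with probability at least $3/4$. If the rule would reject $v$, then $v$ finishes when it is clear. Otherwise $v$ is live, so $p_i(v)<p^*$ and thus $p_i(v)\le p^*/2$. In that case, when $v$ is clear it either finishes or doubles its probability. So $\E_i\sigma_i\le-1/2$. By~\eqref{eq:load}, $\E_i\xi_i\le50\log(1+1.5p^*)-1/2<-1/4$.

Finally, $R\ge1/8$, so $\xi_i$ is bounded below by an absolute constant. Also $\E_i2^{\xi_i/50}\le3$. Hence $\E_ie^{|\xi_i|/100}$ is bounded by an absolute constant. From $e^x\le1+x+x^2e^{|x|}$ we get $\E_ie^{\theta\xi_i}\le1-\theta/4+O(\theta^2)$ for $\theta\le1/200$. A small enough $\theta$ proves the claim.
\end{proof}

A vertex \emph{survives} if, at the end of Phase~1, it is unfinished and has fewer than $k$ accepted neighbors.

\begin{lemma}\label{lem:shatter}
With probability at least $1-1/n$, every connected component of surviving vertices has fewer than $2d^4\lceil\log n\rceil$ vertices. This remains true if the numbers $\rho_i(v)$ are only $K$-wise independent, for some $K=2^{O(k)}\poly(d)\log n$.
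\end{lemma}

\begin{proof}
Suppose that $v$ survives. The logarithmic terms of $\sum_{i\le r}\xi_i(v)$ telescope to at least $-50$, since $\ell_1\le1$. We have $\sigma_i\ge\log(p_i/p_{i+1})$ in every round, so $\sum_i\sigma_i\ge-\log d$. Also $\sum_iI_i<k$. Thus
\[
\sum_{i\le r}\xi_i(v)\ge-50-\log d-2^{21}k.
\]

Let $S$ be a set of vertices at pairwise distance at least $5$. Given the past, $\xi_i(v)$ depends only on the numbers $\rho_i(u)$ with $u$ within distance $2$ of $v$. So the variables $\xi_i(v)$, $v\in S$, are conditionally independent. Applying Claim~\ref{clm:drift} round by round, and then Markov's inequality, gives
\[
\Pr[\text{all of }S\text{ survives}]\le\exp\left(\theta|S|\left(50+\log d+2^{21}k-r/8\right)\right)\le(16d^5)^{-|S|}
\]
when $C$ is large enough.

Let $m=\lceil\log n\rceil$, and consider a connected set of at least $2d^4m$ vertices. A ball of radius $4$ has at most $2d^4$ vertices. So we can pick $m$ vertices from the set, each at distance exactly $5$ from the set of those picked before it. By Fact~\ref{fact:trees}, applied to the graph that joins vertices at distance $5$, at most $n(4d^5)^m$ sets can arise in this way. The probability that one of them survives is at most $n4^{-m}\le1/n$.

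By Claim~\ref{clm:cost}, whether a fixed set of $m$ vertices survives is decided by adaptively reading at most $K=m(d+1)^2r\,64^r$ random numbers. Its probability is therefore unchanged under $K$-wise independence.
\end{proof}

\subsection{Phase 2: finishing the connected component}

On query $v$, we run $\mathbf{Sim}(u,r)$ for all $u\in N^+(v)$. If $v$ has finished, we return its label. If it is unfinished and has at least $k$ accepted neighbors, we return $\perp$. Otherwise we explore its component of surviving vertices, and abort if the component violates the bound of Lemma~\ref{lem:shatter}. We then apply the rule to the vertices of the component in order of their names, taking into account their neighbors accepted in Phase~1.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Consider the following order. For $i=1,\dots,r$, list the vertices rejected in round $i$, and then, by name, those accepted in round $i$. Next list the unfinished vertices that do not survive. Finally list the survivors by name.

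Vertices accepted in the same round are marked and clear, so they are pairwise nonadjacent. Hence the run with this order agrees with Phase~1 on all finished vertices. It rejects the next group because the rule has capacity $k$. Distinct components of survivors are nonadjacent, so it also agrees with Phase~2. Thus all answers come from one run unless some query aborts, which has probability at most $1/n$.

A query calls $\mathbf{Sim}(\cdot,r)$ on $\poly(d)\log n$ vertices, and $64^r=2^{O(k)}\poly(d)$. The stated bounds follow from Claim~\ref{clm:cost} and Fact~\ref{fact:kwise}.
\end{proof}

\subsection{Discussions}

Here are two applications between the extremes $k=1$ and $k=d+1$.

\begin{corollary}
The following have memoryless LCAs.
\begin{enumerate}
\item A sequence of $q$ matchings, each maximal among the edges not used by the previous ones, with $2^{O(q)}\poly(d)\log n$ probes.
\item A maximal feasible solution of a $0/1$ packing program with $n$ variables, with $2^{O(ab)}\poly(d)\log n$ probes. Here each variable lies in at most $a$ constraints, and each constraint involves at most $d$ variables, of which at most $b$ can equal $1$ together.
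\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, give each arriving edge the smallest color in $[q]$ that is free at both ends, and reject it if there is none. On the line graph, this rule has capacity $2q-1$. In the second case, join variables that share a constraint, and accept a variable if it fits. This rule has capacity $a(b-1)+1$.
\end{proof}

For comparison, composing the algorithm of~\cite{Gha22} with itself $q$ times costs a factor of $d^{O(q)}$. Our first bound remains polynomial in $d$ up to $q=\Theta(\log d)$.

\section{Removing Memory}\label{sec:memory}

Call a problem \emph{componentwise} if it has the following properties. It has finitely many instances of each size, including one with a single vertex. A disjoint union of instances is an instance, and every legal labeling of the union restricts to a legal labeling of each part. A greedy rule with a finite input alphabet, on graphs of maximum degree $d$, defines such a problem.

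\begin{theorem}\label{thm:memory}
Suppose that a componentwise problem has a $(t(n),s(n),1/3)$-LCA with $s(n),t(n)\ge1$ and $s(n)t(n)\le n^{1-\eps}$. Then it has a non-uniform memoryless LCA with $t(n^{\lceil7/\eps\rceil})$ probes and error $1/n$.
\end{theorem}

The theorem follows from a distributional statement, which we also use in Section~\ref{sec:lower}.

\begin{lemma}\label{lem:memory}
Suppose that a componentwise problem has a $(t,s,1/3)$-LCA on instances with $n$ vertices. Let $\mu$ be a distribution on instances with $N$ vertices, let $0<\delta\le1$, and assume that
\[
\lfloor n/N\rfloor>(s+1)(Nt+1)/\delta.
\]
Then some deterministic memoryless algorithm with $t$ probes per query computes a legal labeling with probability at least $1-\delta$ over $\mu$.
\end{lemma}

\begin{proof}
Form an instance from $m=\lfloor n/N\rfloor$ independent samples of $\mu$, padded with isolated vertices. We call these samples the \emph{parts}.

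We first freeze the memory. Query all $n$ vertices, and then make $6n$ independent uniform queries. Let $A_i$ be the event that the first $n+i$ answers agree with a legal labeling. These events are nested, and each has probability at least $2/3$. So $\Pr[A_i\setminus A_{i+1}]\le1/(6n)$ for some $i$.

Consider the labeling obtained by answering each vertex separately from the memory state reached after $n+i$ queries. Suppose that $A_i$ holds and this labeling differs from the first $n$ answers. Then the next query exposes a difference with probability at least $1/n$. Hence the labeling is legal with probability at least $2/3-1/6=1/2$.

By averaging, we can fix the tape and one of the $2^s$ memory states. Stopping each query after $t$ probes, we get a deterministic memoryless algorithm whose success event $\mathcal S$ has probability at least $2^{-s-1}$ over the parts.

Put $q=Nt+1$ and $\gamma=\delta/q$. Choose a largest set $I\subseteq[m]$ for which some assignment $g$ to the parts in $I$ satisfies
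\[
\Pr[\mathcal S\mid g]\ge(1+\gamma)^{|I|}\Pr[\mathcal S].
\]
Then $|I|\le(s+1)/\gamma<m$. By the choice of $I$, fixing at most $q$ further parts raises $\Pr[\mathcal S\mid g]$ by a factor of at most $(1+\gamma)^q$.

Condition on $g$ and take $j\notin I$. Reveal part $j$, run all $N$ queries in it, and reveal every part that they probe. This is a decision tree that reveals at most $q$ parts. Call a leaf good if the answers are legal for part $j$. Since $\mathcal S$ can occur only at good leaves,
\[
\Pr[\mathcal S\mid g]\le\Pr[\text{good}\mid g]\,(1+\gamma)^q\,\Pr[\mathcal S\mid g].
\]
So a good leaf is reached with probability at least $e^{-\delta}\ge1-\delta$. Fix all parts other than $j$ so that this remains true, and place the real instance in part $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:memory}]
For $N\ge2$, the lemma applies with $n=N^{\lceil7/\eps\rceil}$ and $\delta=1/N$ to every distribution $\mu$. By the minimax theorem, some distribution over deterministic memoryless algorithms errs with probability at most $1/N$ on every instance with $N$ vertices.
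\end{proof}

\section{The Lower Bound}\label{sec:lower}

\subsection{Our main result}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for all sufficiently large $k$. There is a greedy rule of capacity $k$, with inputs and labels of $\poly(k)$ bits, such that every $(t,s,1/3)$-LCA for it on $n$-vertex graphs of maximum degree less than $k$ has
\[
t\ge2^{ck},\qquad\text{provided that }n\ge2^k(s+1).
\]
\end{theorem}

Some restriction on memory is needed. With $n\cdot\poly(k)$ bits, an LCA can run our rule in the order of the queries, using $O(k)$ probes for each.

\subsection{Overview of the proof}

If an algorithm makes few probes, then the input of a typical vertex $w$ is read by only a small set $R$ of queries. Varying this input produces many runs that agree outside $R$. The changes that start at $w$ must therefore be stopped by collisions.

A counting argument shows that collisions are expensive. Each must be paid for either by one freely chosen label, or by recomputing many labels. Some regions of a run are cheap to recompute, because they have few later neighbors, and these regions can supply labels that are effectively free. We set them aside by an extremal choice, which affects only a small fraction of the relevant vertices. Outside these regions, the number of changed labels doubles at each of $\Omega(k)$ levels.

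\subsection{The hard instances}

We use the parameters
\begin{gather*}
D=\lfloor k/28\rfloor,\qquad N=D2^D,\qquad J=\lfloor D/56\rfloor,\qquad
\gamma=\frac1{12\cdot2^{28}D^2},\qquad\eps=\frac{\gamma}{24},\\
T=\lceil2D\ln(N+1)/\eps\rceil+1,\qquad M=N^{4T+4}.
\end{gather*}
Note that $\log M=\poly(k)$. We take $k$ large enough that $\eps N\ge2$.

\medskip\noindent\textbf{The graph.}
Its vertices are $N$ \emph{jobs}. We take $28$ partitions of the jobs into \emph{bins} of size $D$, so that each job has $28$ bins. Two jobs are adjacent if they have a bin in common. The maximum degree is less than $k$.

\begin{claim}\label{clm:expand}
The partitions can be chosen so that every set $S$ of at most $\gamma N$ jobs has at least $26|S|$ distinct bins.
\end{claim}

\begin{proof}
Choose the partitions independently and uniformly. Let $|S|=x$, and reveal the $28x$ bins of the jobs of $S$ one at a time. Each repeats an earlier bin with conditional probability at most $xD/N$. So the probability that some set of size $x$ has at least $2x$ repeats is at most
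\[
(eN/x)^x\,2^{28x}(xD/N)^{2x}\le(e2^{28}D^2\gamma)^x\le4^{-x}.
\]
These bounds sum to less than $1$.
\end{proof}

\medskip\noindent\textbf{The rule.}
Job $v$ has an input $(v,\alpha_v)$ with $\alpha_v\in[16M]$. A label is an input together with a string of $b$ bits. The \emph{entry} of $v$ in a run consists of its input and the set of labels of its earlier neighbors. The rule accepts $v$ with the label
\[
\bigl(v,\ \alpha_v,\ h(\text{entry of }v)\bigr),
\]
where $h$ maps entries to $\{0,1\}^b$. On other graphs, the rule also rejects any vertex with $k$ accepted earlier neighbors, so it has capacity $k$.

A \emph{derivation} consists of a list of \emph{free} strings in $\{0,1\}^b$, followed by a sequence of at most $MN$ distinct entries. Every string that appears in an entry must be free, or be the value of $h$ on an earlier entry. A \emph{hit} is an entry on which the value of $h$ is a free string.

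\begin{claim}\label{clm:hash}
For some $b=\poly(k)$ there is a function $h$ such that every derivation with $f$ free strings and $e$ entries has at most $f+\eps e$ hits.
\end{claim}

\begin{proof}
We may assume that $f<e$. Describe a derivation by writing out its free strings, and then its entries, with each string replaced by a pointer to its source. For each hit, also give a pointer to the free string that it equals. There are at most $2^{bf+\kappa e}$ descriptions, where $\kappa=O(k\log(MN))$ does not depend on $b$.

Choose $h$ uniformly at random. Fix a description that claims $x$ hits, and evaluate its entries in order. As long as they are distinct, each value of $h$ is fresh and uniform. So the description is correct with probability at most $2^{-bx}$. The probability that some description with $x>f+\eps e$ is correct is at most
$\sum_{e\ge1}e\,2^{(\kappa-\eps b)e}$.
This is less than $1$ for $b=\lceil(\kappa+2)/\eps\rceil$.
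\end{proof}

We fix such a graph and such a function $h$.

\subsection{The structure of one run}

Fix an order of the jobs. For a set $X$ of jobs, let $\partial X$ be the set of jobs outside $X$ that have an earlier neighbor in $X$, and let $X^+=X\cup\partial X$.

\begin{lemma}\label{lem:run}
For every order there are disjoint sets of jobs $P_0,\dots,P_{D-1}$, and sets of jobs $X_0,\dots,X_{D-1}$, with the following properties.
\begin{enumerate}
\item At least $N/4$ jobs lie in $\bigcup_{j\ge J}P_j$. We call these jobs \emph{deep}.
\item For every set $U$ of at most $\gamma N$ jobs and every $j<D-1$,
\begin{equation}\label{eq:run}
6|U\cap P_{j+1}|\le2|U\cap P_j|+|\partial U\setminus X_j^+|-|U\cap\partial X_j|-6\eps|U\setminus X_j|.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Go through the jobs in \emph{reverse} order, and place each in a least loaded one of its bins. The \emph{level} of a job is the number of jobs placed in that bin before it. Let $L_j$ be the set of jobs of level $j$, for $0\le j<D$. We say that a bin \emph{holds} the jobs placed in it.

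Each bin holds at most one job of each level, so $|L_j|\le28N/D$. Hence at most $N/2$ jobs have level less than $J$. If $v\in L_{j+1}$, then each bin of $v$ holds a job of $L_j$, and that job is a later neighbor of $v$.

Put $P_0=L_0$. Given $P_j$, let $X_j$ maximize
\[
\Phi_j(X)=6\eps|X|-|\partial X|+\tfrac12|X^+\cap P_j|-2|X\cap P_j|
\]
over all sets of jobs, and put $Q_j=P_j\setminus X_j^+$. Let $P_{j+1}$ consist of the jobs of $L_{j+1}$ for which at least $14$ bins hold a job of $Q_j$.

We prove the first property. Since $\Phi_j(X_j)\ge\Phi_j(\emptyset)=0$, we have $\frac12|X_j^+\cap P_j|\le6\eps N$. That is, $|P_j\setminus Q_j|\le\gamma N/2$. We claim that also $|L_j\setminus P_j|\le\gamma N/2$. Suppose that this holds for $j$ but fails for $j+1$. Take $S\subseteq L_{j+1}\setminus P_{j+1}$ of size $\lceil\gamma N/2\rceil\le\gamma N$. For each job of $S$, all but at most $13$ of its bins hold a job of $L_j\setminus Q_j$, and there are at most $\gamma N$ such bins. Claim~\ref{clm:expand} gives $26|S|\le13|S|+\gamma N$, a contradiction. So the number of deep jobs is at least $N/2-D\gamma N/2\ge N/4$.

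For the second property, note that $\partial(X_j\cup U)$ is the disjoint union of $\partial X_j\setminus U$ and $\partial U\setminus X_j^+$. Also $(X_j\cup U)^+=X_j^+\cup U^+$. So the inequality $\Phi_j(X_j\cup U)\le\Phi_j(X_j)$ reads
\[
6\eps|U\setminus X_j|+|U\cap\partial X_j|-|\partial U\setminus X_j^+|+\tfrac12|U^+\cap Q_j|-2|(U\setminus X_j)\cap P_j|\le0.
\]
Let $S=U\cap P_{j+1}$. It has at least $26|S|$ bins, of which at most $14|S|$ hold no job of $Q_j$. The others hold distinct jobs of $U^+\cap Q_j$. Thus $|U^+\cap Q_j|\ge12|S|$, and~\eqref{eq:run} follows.
\end{proof}

\subsection{A family of runs}

We now show that, for a suitable choice of $U$ in a large family of runs, the last three terms of~\eqref{eq:run} contribute almost nothing on average.

\begin{lemma}\label{lem:family}
Let $w$ be a job and $R$ a set of jobs. Consider $M$ runs in which $w$ has distinct inputs. Suppose that $w$ is deep in each run, and that each job outside $R$ has the same label in all runs. Then $|R|\ge\min\{\gamma N,\,2^J/D\}$.
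\end{lemma}

\begin{proof}
Assume that $|R|\le\gamma N$. Expectations are over a uniformly random run of the family. The sets $P_j,X_j$ and the operation $\partial$ are those of that run.

The \emph{frequency} of a label or an entry is the fraction of runs in which it occurs. In a given run, let $E_\varphi$ be the set of jobs whose entry has frequency at most $\varphi$. Put $e_j(\varphi)=\E|E_\varphi\setminus X_j^+|$.

\medskip\noindent\textbf{Choosing a scale.}
Consider the thresholds $N^{4i}/M$ for $0\le i\le T$. They are all less than $1$. Each factor of $\prod_j(1+e_j(\varphi))$ is nondecreasing in $\varphi$, and the product lies between $1$ and $(N+1)^D<(1+\eps)^T$. So there are consecutive thresholds $\varphi$ and $\varphi'=N^4\varphi$ with
\begin{equation}\label{eq:scale}
e_j(\varphi')-e_j(\varphi)\le\eps\,(1+e_j(\varphi))\qquad\text{for all }j.
\end{equation}

Call a label \emph{rare} if its frequency is at most $\varphi'$, and \emph{popular} otherwise. In each run, let $U$ be the set of jobs with rare labels. Then $w\in U\subseteq R$. An entry determines the label of its job and the labels of the earlier neighbors. Therefore $U^+\subseteq E_{\varphi'}$.

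\medskip\noindent\textbf{Counting collisions.}
Fix $j$ and write $X=X_j$. Let $Y=E_\varphi\setminus(U\cup X^+)$. The jobs of $Y$ have an infrequent entry but a popular label. Put
\[
y=\E|Y|,\qquad u=\E|U\setminus X|,\qquad f=\E|U\cap\partial X|,
\]
and note that $f\le u$. We claim that
\begin{equation}\label{eq:collisions}
y\le f+\eps(u+y)+2/N.
\end{equation}

Sample $m=1/(\varphi N^2)$ runs independently; this is an integer less than $M$. We build a derivation from them. The free strings are those of all popular labels, together with those of the jobs in $U\cap\partial X$ in each sampled run. There are at most $N/\varphi'=m/N$ popular labels. Then, for each sampled run in turn, we list the entries of the jobs of $(U\cup Y)\setminus X^+$ in order of arrival, skipping entries that are already listed.

To see that this is a derivation, let $v$ be such a job and $v'$ an earlier neighbor. Since $v\notin X^+$, we have $v'\notin X$. If $v'\notin U$ or $v'\in U\cap\partial X$, then the string of $v'$ is free. Otherwise $v'\in U\setminus X^+$, and its entry was listed earlier.

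The entry of every job of $Y$ is a hit. It occurs in an earlier sampled run with probability at most $m\varphi$. So the expected number of hits is at least $my-mN\cdot m\varphi=my-m/N$. Apply Claim~\ref{clm:hash}, take expectations, and divide by $m$. This proves~\eqref{eq:collisions}.

Since $f\le u$ and $2/N\le\eps\le1/10$, inequality~\eqref{eq:collisions} gives $y\le2u+1$, and then $y\le f+3\eps u+2\eps$. Also $e_j(\varphi)\le y+u\le3u+1$. Every job of $\partial U\setminus X^+$ lies in $Y$ or in $(E_{\varphi'}\setminus E_\varphi)\setminus X^+$. Using~\eqref{eq:scale}, we conclude that
\begin{equation}\label{eq:boundary}
\E|\partial U\setminus X^+|\le y+\eps(3u+2)\le f+6\eps u+4\eps.
\end{equation}

\medskip\noindent\textbf{Growth.}
Let $\Lambda_j=\E|U\cap P_j|$. Taking expectations in~\eqref{eq:run} and using~\eqref{eq:boundary}, we get
\[
6\Lambda_{j+1}\le2\Lambda_j+4\eps.
\]
So $\Lambda_j\ge2\Lambda_{j+1}$ whenever $\Lambda_{j+1}\ge2\eps$. The job $w$ is deep and belongs to $U$ in every run. Hence $\Lambda_j\ge1/D\ge2\eps$ for some $j\ge J$, and $|R|\ge\Lambda_0\ge2^J/D$.
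\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $t\le2^D$. Let $\mu$ give independent uniform values $\alpha_v$ to the jobs of our graph. Since $n\ge2^{28D}(s+1)$ and $N\le2^{2D}$, Lemma~\ref{lem:memory} applies with $\delta=1/2$. We obtain a deterministic memoryless algorithm with $t$ probes whose labeling is legal for at least half of all $\alpha$. For each such $\alpha$, fix a run that produces this labeling.

Let $R_w(\alpha)$ be the set of queries that read the input of $w$. It does not depend on $\alpha_w$, and neither do the answers to the queries outside it. Since $\sum_w|R_w(\alpha)|\le Nt$, at most $N/16$ jobs have $|R_w(\alpha)|>16t$.

Choose $\alpha$ and $w$ uniformly. With probability at least $\frac12\cdot\frac14-\frac1{16}=\frac1{16}$, the labeling is legal, $w$ is deep in its run, and $|R_w(\alpha)|\le16t$. So we can fix $w$, and all inputs except $\alpha_w$, such that at least $M$ of the $16M$ values of $\alpha_w$ have these three properties. Lemma~\ref{lem:family} gives
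\[
16t\ge\min\{\gamma N,\,2^J/D\}=2^{\Omega(k)}.\qedhere
\]
\end{proof}

\section{Concluding Remarks and Open Problems}

We have shown that the worst-case cost of locally simulating a greedy algorithm is exponential in its capacity, and that at any given capacity a polynomial in the degree suffices. Several questions remain.

Our hard rule is not explicit. Does a natural rule, such as first-fit vertex coloring, need $2^{d^{1-o(1)}}$ probes? Can Theorem~\ref{thm:upper} be extended to maximal independent sets in hypergraphs of constant rank, where the capacity may be as large as the degree? Finally, our algorithm is randomized, and we do not resolve whether MIS has a deterministic memoryless LCA with $\poly(d,\log n)$ probes.

\end{document}
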